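\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{plain}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}

\newcommand{\GG}{{}^{G}_{G}\mathcal{YD}^{\Phi}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\textbf{A Short Proof of the Reflection Theorem for\\ Nichols Algebras over Coquasi-Hopf Algebras}}
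\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Liu proved that a tuple of simple objects of $\GG$ which admits all reflections determines a semi-Cartan graph. We give a short, self-contained proof. The objects $(\ad V)^n(W)$ carry a raising map and a lowering map, subject to a single relation. Transposing this relation gives the same relation for $V^*$, with the objects listed in reverse order, and the theorem follows. No bosonization, coinvariants, Hopf pairings or Yetter--Drinfeld modules over Nichols algebras are used. The proof needs no finiteness assumption on Nichols algebras and is valid in every abelian rigid braided monoidal category.
\end{abstract}

\section{Introduction}

Reflections are among the main tools in the classification of Nichols algebras, and hence of pointed Hopf algebras. Heckenberger introduced them for braidings of diagonal type \cite{Hec06} and used them to classify arithmetic root systems \cite{Hec09}. Andruskiewitsch, Heckenberger and Schneider extended them to tuples of simple Yetter--Drinfeld modules over a Hopf algebra with bijective antipode \cite{AHS10,HS10}; see \cite{HS20} for a full account. The reflections of a tuple are recorded in the following structure, from which the Weyl groupoid and the real roots are defined.

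\begin{definition}
Let $\II$ be a non-empty finite set. A \emph{semi-Cartan graph} $(\II,\mathcal X,r,(A^X)_{X\in\mathcal X})$ consists of a non-empty set $\mathcal X$, maps $r_i:\mathcal X\to\mathcal X$ for $i\in\II$, and generalized Cartan matrices $A^X=(a^X_{ij})_{i,j\in\II}$, such that for all $X\in\mathcal X$ and $i,j\in\II$,
\[
\text{(CG1)}\quad r_i(r_i(X))=X,\qquad\qquad \text{(CG2)}\quad a_{ij}^{r_i(X)}=a_{ij}^X .
\]
\end{definition}

Let $G$ be a finite group and $\Phi$ a $3$-cocycle on $G$. The main theorem of Li and Liu \cite[Theorem C]{LL25} attaches a semi-Cartan graph to a tuple of simple objects of $\GG$ admitting all reflections, provided that each component of each reflected tuple has a finite-dimensional Nichols algebra. In \cite{LL26} they removed this proviso, allowed any coquasi-Hopf algebra with bijective antipode, and also established the axioms of a Cartan graph. Li \cite{Li26} then obtained the semi-Cartan graph in every abelian rigid braided monoidal category, answering a question of Lentner \cite{Len26}.

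These three proofs follow the plan of Heckenberger and Schneider \cite{HS13}; see also \cite{BLS15}. One constructs a braided monoidal equivalence $\Omega_i$ between categories of Yetter--Drinfeld modules over $\bB(M_i)$ and over $\bB(M_i^*)$. One identifies the coinvariants $\bB(M)^{\operatorname{co}\bB(M_i)}$ with a Nichols algebra in the first category. One then shows that
\begin{equation}\label{eq:big}
\bB(R_i(M))\cong\Omega_i\bigl(\bB(M)^{\operatorname{co}\bB(M_i)}\bigr)\#\bB(M_i^*),
\end{equation}
and obtains (CG1) and (CG2) as corollaries.

In this paper we prove (CG1) and (CG2) directly. Let $\CC$ be an abelian rigid braided monoidal category, for instance the category of finite-dimensional objects of $\GG$, and let $V\in\CC$. A \emph{$V$-ladder} is a sequence of objects $L_n$ with maps $e:V\ot L_n\to L_{n+1}$ and $d:L_{n+1}\to V\ot L_n$ satisfying one relation, which resembles the relation $[E,F]=K-K^{-1}$ of quantum $\mathfrak{sl}_2$. Our first result says that a ladder can be turned upside down.

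\begin{theorema}[Theorem \ref{thm:dual}]
If $(L_n)_{n\in\mathbb Z}$ is a $V$-ladder and $m\in\mathbb Z$, then $(L_{m-n})_{n\in\mathbb Z}$ is a $V^*$-ladder with the same subladders.
\end{theorema}

By the Leibniz rule, the objects $(\ad V)^n(W)$ of a Nichols algebra form a ladder. If $W$ is simple, it is the only simple ladder that begins with $W$. Together with Theorem A, this gives the following.

\begin{theoremb}[Theorem \ref{thm:string}]
Suppose that $W$ is simple, $W':=(\ad V)^m(W)\ne0$ and $(\ad V)^{m+1}(W)=0$. Then $W'$ is simple, $(\ad V^*)^{m}(W')\cong W$ and $(\ad V^*)^{m+1}(W')=0$.
\end{theoremb}

The main theorem is an immediate consequence. The notation is explained in Section \ref{sec:refl}.

\begin{theoremc}[Theorem \ref{thm:main}]
Let $M=(M_1,\dots,M_\theta)$ be a tuple of simple objects of $\CC$ which admits all reflections. Let $\mathcal X=\{[P]\mid P\in\mathcal F_\theta(M)\}$, $r_i([P])=[R_i(P)]$ and $A^{[P]}=(a_{ij}^P)$. Then $\mathcal G(M)=(\II,\mathcal X,r,(A^X)_{X\in\mathcal X})$ is a semi-Cartan graph.
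\end{theoremc}

This contains \cite[Theorem C]{LL25}, without its finiteness proviso, and has the generality of \cite{Li26}. Our contribution is the proof. It neither uses nor reproves \eqref{eq:big}, which is still what one uses to compare the dimensions of $\bB(M)$ and $\bB(R_i(M))$.

The ingredients have the following antecedents. The ladder relation is the Yetter--Drinfeld condition in degree one. For the objects $(\ad V)^n(W)$ it is the recursion of Heckenberger and Schneider \cite[Theorem 1.1]{HS10b}, and as a commutator identity it belongs to the theory of double bosonization \cite{Maj99}, \cite[Section 6]{ST13}. Theorem A is an analogue, for generators alone, of the functor $\Omega$ of \cite{HS13,BLS15}. Skew derivations and the lowest weight argument of Lemma \ref{lem:simple} are used in \cite{AHS10}, and a root string argument for contragredient Lie algebras in symmetric tensor categories appears in \cite{ACEOPS}. The observation made here is that the degree one relation is self-dual, and that this suffices for the theorem. It never has to be extended to an action or coaction of $\bB(V)$.

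Section 2 fixes conventions. Section 3 treats ladders and proves Theorem A. Section 4 finds ladders inside Nichols algebras and proves Theorem B. Section 5 deduces Theorem C, and Section 6 illustrates the method in diagonal type.

\section{Preliminaries}

\subsection{Braided monoidal categories}

Throughout, $\CC$ is an abelian rigid braided monoidal category with unit $\mathbf 1$ and braiding $c$. The finite-dimensional objects of $\GG$ form such a category, namely the Drinfeld center of the category of finite-dimensional $(\Bbbk G,\Phi)$-comodules. We use the following standard facts \cite[Chapters 2, 4 and 8]{EGNO}.
\begin{itemize}
\item By Mac Lane's coherence theorem, associativity and unit constraints may be suppressed. In particular, $\Phi$ will not appear in any formula.
\item The tensor product is additive and exact in each variable.
\item Each $V$ has a dual $V^*$, with $\ev:V^*\ot V\to\mathbf 1$ and $\coev:\mathbf 1\to V\ot V^*$. Duality is an anti-equivalence, so it preserves simplicity. Since $\CC$ is braided, $V^{**}\cong V$.
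\end{itemize}
We write $1$ for identity morphisms and $f(X)$ for the image of a subobject $X$ under $f$. Formulas involving graded objects are read degree by degree.

For any morphisms $d:X\to V\ot Y$ and $e:V\ot X\to Y$, naturality of $c$ and the hexagon axioms give
\begin{align}
(d\ot1)\,c_{V,X}&=(1\ot c_{V,Y})(c_{V,V}\ot1)(1\ot d),\label{eq:natd}\\
c_{Y,V}\,(e\ot1)&=(1\ot e)(c_{V,V}\ot1)(1\ot c_{X,V}).\label{eq:nate}
\end{align}
The \emph{transpose} of a morphism $h:X\ot V\to V\ot Y$ is
\[
h^\circ=(\ev\ot1_{Y\ot V^*})(1_{V^*}\ot h\ot1_{V^*})(1_{V^*\ot X}\ot\coev):\ V^*\ot X\longrightarrow Y\ot V^*.
\]

\begin{lemma}\label{lem:transpose}
We have $(c_{X,V})^\circ=c_{X,V^*}^{-1}$ and $(c_{V,X}^{-1})^\circ=c_{V^*,X}$.
\end{lemma}

\begin{proof}
Naturality of $c_{X,-}$ with respect to $\ev$ gives $(\ev\ot1)(1\ot c_{X,V})=(1\ot\ev)(c_{X,V^*}^{-1}\ot1)$. Substituting this in the definition of the transpose and using $(\ev\ot1)(1\ot\coev)=1_{V^*}$, we obtain the first formula. The second is the first for the reverse braiding $\bar c_{X,Y}=c_{Y,X}^{-1}$.
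\end{proof}

\subsection{Nichols algebras in a braided monoidal category}

The Nichols algebra of $U\in\CC$ is the graded Hopf algebra $B=\bB(U)=\bigoplus_{n\ge0}B_n$ which has $B_0=\mathbf 1$ and $B_1=U$, is generated by $U$, and has $U$ as its subobject of primitive elements. Each $B_n$ lies in $\CC$. Let $\mu$ be the multiplication and let $\Delta_{k,l}:B_{k+l}\to B_k\ot B_l$ be the components of the comultiplication. The components $\Delta_{0,n}$ and $\Delta_{n,0}$ are identities. Put
\[
\partial=\Delta_{1,n}:B_{n+1}\to U\ot B_n,\qquad \ad=\mu-\mu c_{U,B}:U\ot B_n\to B_{n+1},
\]
and let $\partial=0$ on $B_0$. Note that $\partial$ is the identity on $B_1$ and that $\ad$ vanishes on $U\ot B_0$.

For subobjects $V,W\subseteq U$, set
\[
(\ad V)^0(W)=W,\qquad (\ad V)^{n+1}(W)=\ad\bigl(V\ot(\ad V)^n(W)\bigr)\subseteq B_{n+2}.
\]
In $\GG$ we have $\ad(x\ot y)=xy-(g\rhd y)x$ for $x\in U$ of degree $g\in G$, so these are the objects considered in \cite{LL25}.

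\begin{lemma}\label{lem:mono}
The morphism $\partial$ is a monomorphism on $B_n$ for every $n\geq1$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $n\ge2$ and let $X$ be the kernel of $\partial$ on $B_n$. For $1\le k<n$, coassociativity gives $(\partial\ot1)\Delta_{k,n-k}=(1\ot\Delta_{k-1,n-k})\partial$. By induction $\partial\ot1$ is a monomorphism on $B_k\ot B_{n-k}$, so $\Delta_{k,n-k}(X)=0$. Hence $X$ is primitive, and therefore zero.
\end{proof}

\section{Ladders and their dualization}

\subsection{The structure of simple ladders}

\begin{definition}
Let $V\in\CC$. A \emph{$V$-ladder} is a family $L=(L_n)_{n\in\mathbb Z}$ of objects of $\CC$, with morphisms $e:V\ot L_n\to L_{n+1}$ and $d:L_{n+1}\to V\ot L_n$, such that on every $V\ot L_n$,
\begin{equation}\label{eq:ladder}
de=1-c_{L,V}\,c_{V,L}+(1\ot e)(c_{V,V}\ot1)(1\ot d).
\end{equation}
A \emph{subladder} is a family of subobjects $N_n\subseteq L_n$ with $e(V\ot N_n)\subseteq N_{n+1}$ and $d(N_{n+1})\subseteq V\ot N_n$ for all $n$. A non-zero ladder is \emph{simple} if its only subladders are $0$ and itself.

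We call $L$ \emph{reduced with base $W$} if $L_n=0$ for $n<0$, $L_0=W$, and for all $n\ge0$ the map $e:V\ot L_n\to L_{n+1}$ is an epimorphism and the map $d:L_{n+1}\to V\ot L_n$ is a monomorphism.
\end{definition}

\begin{lemma}\label{lem:unique}
Reduced $V$-ladders with isomorphic bases are isomorphic.
\end{lemma}

\begin{proof}
Let $n\ge0$, and suppose that the terms of degree at most $n$ of the two ladders have been identified, together with the maps between them. The right-hand side of \eqref{eq:ladder} on $V\ot L_n$ involves only these data. Thus $de$ is the same endomorphism of $V\ot L_n$ for both ladders. In each ladder,
\[
V\ot L_n\xrightarrow{\ e\ }L_{n+1}\xrightarrow{\ d\ }V\ot L_n
\]
is an epi-mono factorization of this endomorphism. Such a factorization is unique up to isomorphism, so the identification extends to degree $n+1$.
\end{proof}

\begin{lemma}\label{lem:simple}
Let $L$ be a $V$-ladder with $L_0\neq0$ and $L_n=0$ for $n<0$. Then $L$ is simple if and only if $L$ is reduced and $L_0$ is a simple object.
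\end{lemma}

\begin{proof}
Suppose that $L$ is reduced and $L_0$ is simple. Let $N$ be a non-zero subladder, and let $k$ be minimal with $N_k\ne0$. Then $d(N_k)=0$, which forces $k=0$. Hence $N_0=L_0$, and $N=L$ because the maps $e$ are epimorphisms.

Conversely, suppose that $L$ is simple. Let $X\subseteq L_k$ be any non-zero subobject with $d(X)=0$. Define
\[
N_n=0\ \ (n<k),\qquad N_k=X,\qquad N_{n+1}=e(V\ot N_n)\ \ (n\ge k).
\]
We have $d(N_k)\subseteq V\ot N_{k-1}$. If $n\geq k$ and $d(N_n)\subseteq V\ot N_{n-1}$, then each term on the right of \eqref{eq:ladder} maps $V\ot N_n$ into itself, so $d(N_{n+1})\subseteq V\ot N_n$. Thus $N$ is a non-zero subladder, and $N=L$. Since $L_0\ne0$, it follows that $k=0$, that $X=L_0$, and that $L_{n+1}=e(V\ot L_n)$ for all $n\ge0$.

In particular, $d$ has zero kernel on $L_k$ for $k>0$. Moreover, $d$ vanishes on $L_0$, so we may take for $X$ any non-zero subobject of $L_0$. Hence $L_0$ is simple and $L$ is reduced.
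\end{proof}

\subsection{Dualization of a ladder}

The symmetry of \eqref{eq:ladder} becomes visible when one of the two maps is moved to the right-hand side of $L$. For arbitrary families of morphisms $e$ and $d$ as above, put
\[
\tilde e=e\,c_{V,L}^{-1}:L_n\ot V\to L_{n+1},\qquad \tilde d=c_{L,V}^{-1}\,d:L_{n+1}\to L_n\ot V.
\]

\begin{lemma}\label{lem:forms}
Relation \eqref{eq:ladder} is equivalent to each of the relations
\begin{align}
d\tilde e-(1\ot\tilde e)(d\ot1)&=c_{V,L}^{-1}-c_{L,V}\ :\ L\ot V\to V\ot L,\label{eq:A}\\
\tilde de-(e\ot1)(1\ot\tilde d)&=c_{L,V}^{-1}-c_{V,L}\ :\ V\ot L\to L\ot V.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:natd}, $(c_{V,V}\ot1)(1\ot d)c_{V,L}^{-1}=(1\ot c_{V,L}^{-1})(d\ot1)$. Hence \eqref{eq:A} is \eqref{eq:ladder} composed on the right with $c_{V,L}^{-1}$. By \eqref{eq:nate}, $c_{L,V}^{-1}(1\ot e)(c_{V,V}\ot1)=(e\ot1)(1\ot c_{L,V}^{-1})$. Hence \eqref{eq:B} is \eqref{eq:ladder} composed on the left with $c_{L,V}^{-1}$.
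\end{proof}

\begin{thm}\label{thm:dual}
Let $L$ be a $V$-ladder and $m\in\mathbb Z$. Define
\[
f=(\ev\ot1)(1\ot d):V^*\ot L_{n+1}\to L_n,\qquad g=(\tilde e\ot1)(1\ot\coev):L_n\to L_{n+1}\ot V^*.
\]
Then $L'_n=L_{m-n}$, with $e'=f$ and $d'=c_{L,V^*}\,g$, is a $V^*$-ladder. A family of subobjects is a subladder of $L$ if and only if, after reindexing, it is a subladder of $L'$.
\end{thm}

\begin{proof}
The definition of the transpose and the interchange law give
\[
(d\tilde e)^\circ=(f\ot1)(1\ot g),\qquad \bigl((1\ot\tilde e)(d\ot1)\bigr)^\circ=gf.
\]
By Lemma \ref{lem:transpose}, the transpose of \eqref{eq:A} is therefore
\[
(f\ot1)(1\ot g)-gf=c_{V^*,L}-c_{L,V^*}^{-1}.
\]
After multiplication by $-1$, this is \eqref{eq:B} for $V^*$, with $f$ in place of $e$ and $g$ in place of $\tilde d$. By Lemma \ref{lem:forms}, $L'$ is a $V^*$-ladder.

Let $\iota:N\to L$ be a family of subobjects, with cokernel $\pi:L\to L/N$. By exactness of $\ot$ and naturality of $c$, the family $N$ is a subladder of $L$ if and only if
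\[
(1\ot\pi)\,d\,\iota=0\quad\text{and}\quad \pi\,\tilde e\,(\iota\ot1)=0 .
\]
In the same way, it is a subladder of $L'$ if and only if
\[
\pi f(1\ot\iota)=0\quad\text{and}\quad (\pi\ot1)\,g\,\iota=0 .
\]
These conditions correspond to each other under the duality isomorphisms $\Hom(X,V\ot Y)\cong\Hom(V^*\ot X,Y)$ and $\Hom(X\ot V,Y)\cong\Hom(X,Y\ot V^*)$.
\end{proof}

\section{Ladders in Nichols algebras}

\begin{prop}\label{prop:ad}
Let $V,W\subseteq U$. In $B=\bB(U)$, put $L_n=(\ad V)^n(W)$ for $n\ge0$, and put $L_n=0$ for $n<0$. Then $\ad$ and $\partial$ make $L$ a reduced $V$-ladder with base $W$.
\end{prop}

\begin{proof}
The component in $B_1\ot B$ of the bialgebra axiom $\Delta\mu=(\mu\ot\mu)(1\ot c\ot1)(\Delta\ot\Delta)$ is the Leibniz rule
\[
\partial\mu=(1\ot\mu)(\partial\ot1)+(1\ot\mu)(c_{B,U}\ot1)(1\ot\partial).
\]
Since $\partial$ is the identity on $U$, this reads
\begin{align*}
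\partial\mu&=1+(1\ot\mu)(c_{U,U}\ot1)(1\ot\partial)&&\text{on }U\ot B,\\
\partial\mu&=(1\ot\mu)(\partial\ot1)+c_{B,U}&&\text{on }B\ot U.
\end{align*}
Compose the second equation on the right with $c_{U,B}$, apply \eqref{eq:natd} to $(\partial\ot1)c_{U,B}$, and subtract the result from the first equation. We obtain
\begin{equation}\label{eq:comm}
\partial\circ\ad=1-c_{B,U}\,c_{U,B}+(1\ot\ad)(c_{U,U}\ot1)(1\ot\partial)\qquad\text{on }U\ot B.
\end{equation}

We claim that $\partial(L_{n+1})\subseteq V\ot L_n$ for all $n\ge0$. Since $L_{n+1}=\ad(V\ot L_n)$, it suffices to show that the right-hand side of \eqref{eq:comm} maps $V\ot L_n$ into itself. This is clear for the first two terms. For $n=0$ the last term vanishes on $V\ot W$, because $\partial(W)\subseteq U\ot B_0$ and $\ad(U\ot B_0)=0$. For $n\ge1$, by induction, it maps $V\ot L_n$ into $V\ot\ad(V\ot L_{n-1})=V\ot L_n$. This proves the claim.

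For $n\ge0$, let $e:V\ot L_n\to L_{n+1}$ and $d:L_{n+1}\to V\ot L_n$ be the restrictions of $\ad$ and $\partial$. For $n<0$, let them be zero. Then \eqref{eq:comm} restricts to \eqref{eq:ladder}, the last term being zero in both when $n=0$. For $n\geq0$, the maps $e$ are epimorphisms by construction, and the maps $d$ are monomorphisms by Lemma \ref{lem:mono}.
\end{proof}

By Lemma \ref{lem:unique}, the isomorphism class of $(\ad V)^n(W)$ thus depends only on $n$ and on the isomorphism classes of $V$ and $W$. In particular, it does not depend on $U$, and we need not specify the ambient Nichols algebra.

\begin{thm}\label{thm:string}
Let $V,W\in\CC$ with $W$ simple. Suppose that $W':=(\ad V)^m(W)\ne0$ and $(\ad V)^{m+1}(W)=0$. Then $W'$ is simple, and
\[
(\ad V^*)^n(W')\cong(\ad V)^{m-n}(W)\quad(0\le n\le m),\qquad (\ad V^*)^{m+1}(W')=0.
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:ad} and Lemma \ref{lem:simple}, the objects $L_n=(\ad V)^n(W)$ form a simple $V$-ladder, and $L_n=0$ for $n>m$. By Theorem \ref{thm:dual}, $L'_n=L_{m-n}$ is a simple $V^*$-ladder. It has $L'_0=W'\neq0$ and $L'_n=0$ for $n<0$. By Lemma \ref{lem:simple}, $W'$ is simple and $L'$ is reduced with base $W'$.

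By Proposition \ref{prop:ad}, the objects $(\ad V^*)^n(W')$ also form a reduced $V^*$-ladder with base $W'$. Lemma \ref{lem:unique} gives $(\ad V^*)^n(W')\cong L_{m-n}$ for all $n\ge0$.
\end{proof}

\section{Reflection of Nichols algebras}\label{sec:refl}

\subsection{Definition of reflection and basic properties}

Fix $\theta\ge1$ and let $\II=\{1,\dots,\theta\}$. Let $\mathcal F_\theta$ be the class of tuples $M=(M_1,\dots,M_\theta)$ of non-zero objects of $\CC$. Isomorphism of tuples is understood componentwise, and $[M]$ denotes the isomorphism class of $M$.

\begin{definition}
A tuple $M\in\mathcal F_\theta$ \emph{admits the $i$-th reflection} if for each $j\ne i$ there is an integer $m_{ij}^M\ge0$ such that, in $\bB(M)=\bB(M_1\oplus\dots\oplus M_\theta)$,
\[
(\ad M_i)^{m_{ij}^M}(M_j)\neq0,\qquad (\ad M_i)^{m_{ij}^M+1}(M_j)=0.
\]
In this case we put $a_{ii}^M=2$ and $a_{ij}^M=-m_{ij}^M$ for $j\neq i$, and define $R_i(M)\in\mathcal F_\theta$ by
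\[
R_i(M)_i=M_i^*,\qquad R_i(M)_j=(\ad M_i)^{m_{ij}^M}(M_j)\quad(j\neq i).
\]
The tuple $M$ \emph{admits all reflections} if $R_{i_l}\cdots R_{i_1}(M)$ is defined for all $l\ge0$ and $i_1,\dots,i_l\in\II$. The set of these tuples is then denoted by $\mathcal F_\theta(M)$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $M\in\mathcal F_\theta$.
\begin{enumerate}
\item[\rm(1)] If $M$ admits the $i$-th reflection and $N\cong M$, then $N$ admits the $i$-th reflection, $R_i(N)\cong R_i(M)$, and $a_{ij}^N=a_{ij}^M$ for all $j$.
\item[\rm(2)] If $M$ admits the $i$-th reflection for every $i$, then $(a_{ij}^M)$ is a generalized Cartan matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the observation after Proposition \ref{prop:ad}. For (2), we must show that $a_{ij}^M=0$ implies $a_{ji}^M=0$. In a reduced $V$-ladder with base $W$, relation \eqref{eq:ladder} identifies $L_1$ with the image of $1-c_{W,V}c_{V,W}$. Hence $a_{ij}^M=0$ if and only if $c_{M_i,M_j}$ and $c_{M_j,M_i}$ are mutually inverse. This condition is symmetric in $i$ and $j$.
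\end{proof}

\subsection{Main Theorem}

\begin{cor}\label{cor:invol}
Let $M$ be a tuple of simple objects which admits the $i$-th reflection. Then $R_i(M)$ is a tuple of simple objects and admits the $i$-th reflection. Moreover,
\[
R_i(R_i(M))\cong M,\qquad a_{ij}^{R_i(M)}=a_{ij}^M\quad\text{for all }j\in\II.
\]
\end{cor}

\begin{proof}
For the $i$-th component, $M_i^*$ is simple and $M_i^{**}\cong M_i$. For $j\neq i$, apply Theorem \ref{thm:string} with $V=M_i$, $W=M_j$ and $m=m_{ij}^M$. It shows that $W'=R_i(M)_j$ is simple, that $(\ad M_i^*)^{m}(W')\cong M_j\ne0$, and that $(\ad M_i^*)^{m+1}(W')=0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a tuple of simple objects of $\CC$ which admits all reflections. Put
\[
\mathcal X=\{[P]\mid P\in\mathcal F_\theta(M)\},\qquad r_i([P])=[R_i(P)],\qquad A^{[P]}=(a_{ij}^P)_{i,j\in\II}.
\]
Then $\mathcal G(M)=(\II,\mathcal X,r,(A^X)_{X\in\mathcal X})$ is a semi-Cartan graph. In particular, this holds for tuples of finite-dimensional simple objects of $\GG$.
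\end{thm}

\begin{proof}
By Lemma \ref{lem:basic}, the maps $r_i$ and the matrices $A^X$ are well defined, and each $A^X$ is a generalized Cartan matrix. By Corollary \ref{cor:invol} and induction on the number of reflections, every $P\in\mathcal F_\theta(M)$ consists of simple objects. Applied to $P$, the same corollary gives (CG1) and (CG2).
\end{proof}

\section{An application}

Relation \eqref{eq:ladder} also computes the Cartan entries. As an illustration, let $G$ be abelian and $\Phi=1$, and let $V=\Bbbk x$ and $W=\Bbbk y$ be one-dimensional. Then $c_{V,V}$ and $c_{W,V}c_{V,W}$ are scalars, say $q$ and $p$. The object $L_n=(\ad V)^n(W)$ is spanned by $u_n=(\ad x)^n(y)$, and the double braiding on $V\ot L_n$ is $q^{2n}p$. By \eqref{eq:ladder},
\[
d(u_{n+1})=\lambda_n\,x\ot u_n,\qquad\text{where}\quad\lambda_{-1}=0,\quad \lambda_n=1-q^{2n}p+q\lambda_{n-1}.
\]
The solution of this recursion is $\lambda_n=(1+q+\dots+q^n)(1-q^np)$. Since $d$ is injective in positive degrees, the ladder ends at the least $n\geq 0$ with $\lambda_n=0$. This is the known formula for the Cartan entries in diagonal type \cite{Ros98,Hec06}.

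\end{document}
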